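\documentclass[onecolumn,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Mdet}{\operatorname{Mdet}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{Causal Determinantal Born-Infeld Coupling of Gravity and Yang-Mills Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place gravity, Yang-Mills fields and charged scalars inside a single
Hermitian determinant, varied in the metric-affine formalism. For every compact
gauge group and every dimension $n\geq3$, the action is exactly equivalent to
General Relativity with an explicit, minimally coupled matter Lagrangian. Its
gauge sector has no superluminal characteristics and obeys the dominant energy
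condition throughout the branch of the vacuum, and it is symmetric hyperbolic
up to the Born-Infeld scale. For $SU(2)$ in four dimensions we find the
Hamiltonian and the propagation cones in closed form. The static charged
solution is given for all groups and all $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Born and Infeld removed the infinite self-energy of a point charge by replacing
the Maxwell Lagrangian with the square root of a determinant \cite{BI}. Deser
and Gibbons carried the idea over to gravity \cite{DG}, and the ghost-free
metric-affine version of their proposal \cite{Vollick1,BF} has since been
applied widely \cite{review}. In most of this literature only the curvature
enters the gravitational determinant. Matter is added through a separate,
minimally coupled action, as in any metric theory of gravity (MTG).

Vollick \cite{Vollick2} proposed instead to put matter inside the determinant,
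\begin{equation}\label{old}
I\propto\int d^4x\left[\sqrt{-\det\big(g_{\mu\nu}+\epsilon R_{\mu\nu}(\Gamma)
+\beta M_{\mu\nu}\big)}-\lambda\sqrt{-g}\right].
\end{equation}
He solved the scalar case, and treated $M_{\mu\nu}=F_{\mu\nu}$ for weak or
spherically symmetric fields. Afonso, Bejarano, Ferraro and Olmo \cite{ABFO},
using the symmetric part of the Ricci tensor, then solved the electromagnetic
case exactly. They obtained General Relativity (GR) coupled to Born-Infeld (BI)
electrodynamics with a reversed sign. That sign leaves the electric field
unbounded, and it is the sign that leads to superluminal propagation
\cite{Adams}. Ahumada Acu\~na, Bejarano and Ferraro \cite{ABF} later observed
that an imaginary $\beta$, with the opposite sign of $\epsilon$, restores the
standard BI theory. Both works treat one Abelian field in four dimensions and
rely on the identities between $F$ and its dual.

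Less is known for non-Abelian fields. Park \cite{Park} introduced a determinant
over space-time and colour indices together (see also \cite{SMK}). Shifflett
\cite{Shifflett} used a Hermitian determinant of this kind in an
Einstein-Schr\"odinger theory, whose equations approximate the
Einstein-Yang-Mills ones. Causality, hyperbolicity and the energy conditions are
well understood for one Abelian field in four dimensions \cite{SPL,Abalos,RT},
but we know of no corresponding results for a non-Abelian determinant.

Here we extend the equivalence of Refs.~\cite{ABFO,ABF} to every compact gauge
group, with charged scalars, in every dimension $n\geq3$, and establish it at
the level of the action. We also prove that the resulting gauge theory has no
superluminal characteristics, satisfies the dominant energy condition, and is
symmetric hyperbolic up to the BI scale. These properties are not automatic.
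They fail for the naive non-Abelian version of Eq.~\eqref{old}, in the sense
that it propagates faster than light, and we secure them by adding an
auxiliary field to the determinant. That field vanishes for $U(1)$ and $SU(2)$.
The equivalence is obtained by a Legendre transformation, a method that goes
back to Ferraris and Kijowski \cite{FK} and is familiar in Born-Infeld gravity
\cite{AOOR,MNT}. What is new is the explicit theory it yields here and the
analysis of its causal structure.

Section \ref{sec:model} defines the model, and Section \ref{sec:lessons}
collects the matrix inequalities we need. The MTG form of the dynamics is
derived in Section \ref{sec:MTG} and its causal properties in Section
\ref{sec:causal}. Section \ref{sec:SU2} treats $SU(2)$ in four dimensions,
Section \ref{sec:SSS} gives the static charged solution, and Section
\ref{sec:end} concludes.

\section{Model and equations}\label{sec:model}

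Space-time has dimension $n\geq3$ and signature $(-+\dots+)$. The gauge group
$G$ is compact and acts on $\mathbb C^N$ through a faithful unitary
representation. We write
\begin{equation}
p\equiv\frac1{n-2},\qquad \tr m\equiv\frac1N\Tr m,\qquad
\Det m\equiv|\det m|^{1/N},
\end{equation}
where traces and determinants run over all the indices of the matrix $m$. The
generators $\tau_a$ are anti-Hermitian, with $\tr(\tau_a\tau_b)=-\delta_{ab}$.
The field strength is $F_{\mu\nu}=F^a_{\mu\nu}\tau_a$, with an arbitrary
coupling constant for each simple factor of $G$. Scalars enter through
$S_{\mu\nu}=\sigma_{IJ}(\phi)\mathcal D_\mu\phi^I\mathcal D_\nu\phi^J$, where
$\sigma_{IJ}$ is a positive $G$-invariant metric and $\mathcal D$ is the gauge
covariant derivative.

The action is
\begin{equation}\label{action}
I=\frac1{\beta^2}\int d^nx\left[\sqrt{\Det q}-\lambda(\phi)\sqrt{-g}\right],
\end{equation}
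\begin{equation}\label{q}
q_{\mu\nu}\equiv\GG_{\mu\nu}\,\mathbf 1+\beta F_{\mu\nu}+X_{\mu\nu},\qquad
\GG_{\mu\nu}\equiv g_{\mu\nu}+\epsilon R_{(\mu\nu)}(\Gamma)-\beta^2S_{\mu\nu}.
\end{equation}
The constants $\epsilon$ and $\beta$ are positive, $\lambda$ is a positive
invariant function, and $\Gamma$ is an independent torsion-free connection. The
auxiliary field $X_{\mu\nu}$ is an $N\times N$ matrix for each pair of indices,
restricted by
\begin{equation}\label{X}
X_{\mu\nu}^\dagger=X_{\nu\mu},\qquad \tr X_{(\mu\nu)}=0,\qquad
\tr\big(\tau_aX_{[\mu\nu]}\big)=0 .
\end{equation}
These conditions are gauge invariant and involve no metric. Thus $q$ is a
Hermitian $nN\times nN$ matrix, and $X$ supplies the components that $\GG$ and
$F$ leave empty. We work on the branch of the vacuum, where $q$ has $N$ negative
and $(n-1)N$ positive eigenvalues, and call such matrices \emph{admissible}.
For $n=4$ and $G=U(1)$, with $\tau=i$, there is no $X$. Without scalars this is
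the imaginary-$\beta$ model of Ref.~\cite{ABF}, and the model of
Ref.~\cite{ABFO} follows from it by $\beta^2\to-\beta^2$, $\epsilon\to-\epsilon$.

The determinant varies as $\delta\sqrt{\Det q}=\frac12\tr(\mathfrak w\,\delta
q)$, where $\mathfrak w\equiv\sqrt{\Det q}\;q^{-1}$. This Hermitian density has
a unique decomposition
\begin{equation}\label{split}
\mathfrak w^{\mu\nu}=\mathfrak h^{\mu\nu}\mathbf 1
-\beta\,\mathfrak p^{a\mu\nu}\tau_a+\mathfrak x^{\mu\nu},
\end{equation}
with $\mathfrak h$ real and symmetric, $\mathfrak p^a$ real and antisymmetric,
and $\mathfrak x$ subject to \eqref{X}. Then
$\tr(\mathfrak w\,\delta q)=\mathfrak h^{\mu\nu}\delta\GG_{\mu\nu}
-\beta^2\mathfrak p^{a\mu\nu}\delta F^a_{\mu\nu}+\tr(\mathfrak x\,\delta X)$,
and the field equations include
\begin{align}
\delta g:&\quad \mathfrak h^{\mu\nu}=\lambda\sqrt{-g}\,g^{\mu\nu},\label{dg}\\
\delta X:&\quad \mathfrak x^{\mu\nu}=0,\label{dX}\\
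\delta\Gamma:&\quad \nabla^\Gamma_\alpha\mathfrak h^{\mu\nu}=0,\label{dG}\\
\delta A:&\quad \mathcal D_\mu\mathfrak p^{a\mu\nu}
=\tfrac12\,\mathfrak h^{\alpha\rho}\,\partial S_{\alpha\rho}/\partial A^a_\nu .
\label{dA}
\end{align}
Equation \eqref{dg} says that $\mathfrak h^{\mu\nu}=\sqrt{-h}\,h^{\mu\nu}$ with
$h_{\mu\nu}=\lambda^{2p}g_{\mu\nu}$, and Eq.~\eqref{dG} makes $\Gamma$ the
Levi-Civita connection of $h$. For constant $\lambda$ this is also the
connection of $g$. From now on indices are moved with $h$, and the words
timelike, null and spacelike refer to $h$.

Let $\mathfrak p^{a\mu\nu}=\sqrt{-h}\,P^{a\mu\nu}$ and $P=P^a\tau_a$. By
Eq.~\eqref{dX}, $\mathfrak w=\sqrt{-h}\,w$ with
\begin{equation}\label{w}
w^{\mu\nu}=h^{\mu\nu}\mathbf 1-\beta P^{\mu\nu}.
\end{equation}
The definition of $\mathfrak w$ gives $\Det\mathfrak w=(\Det q)^{(n-2)/2}$, so
it can be inverted at once:
\begin{equation}\label{qK}
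q=K\,w^{-1},\qquad
K\equiv\left[\Det\big(\delta^\mu_\nu\mathbf 1-\beta P^\mu{}_\nu\big)\right]^p .
\end{equation}
Shifflett \cite{Shifflett} uses a similar splitting of the inverse density, and
imposes as a special case that its symmetric part be a multiple of the
identity. Here the form \eqref{w} is a field equation.

For $G=SU(2)$ with $\tau_a=-i\sigma_a$, the matrices $\mathbf 1,\tau_a$ span
the quaternions, so $w$ is a quaternionic Hermitian matrix. Its inverse is also
one, and Eq.~\eqref{qK} forces $X=0$. Conversely, if $X=0$ then $q^{-1}$ is
quaternionic and Eq.~\eqref{dX} holds identically. In this case $X$ may
therefore be deleted from the action.

\section{Lessons from Hermitian matrices}\label{sec:lessons}

The physical properties of the model follow from three algebraic facts about
$w$ and $K$.

\subsection{Positivity on spacelike hyperplanes}

In an orthonormal frame $\{e_0,e_i\}$ put $d_i=\beta P^{0i}$ and
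$b_{ij}=-\beta P^{ij}$. Then
\begin{equation}\label{blocks}
w=\begin{pmatrix}-1&d^\dagger\\ d&1+b\end{pmatrix},\qquad
w^{-1}=\begin{pmatrix}-1+d^\dagger Y^{-1}d&\ d^\dagger Y^{-1}\\
Y^{-1}d&Y^{-1}\end{pmatrix},\qquad Y\equiv1+b+dd^\dagger .
\end{equation}
The matrix $w$ is congruent to $\diag(-1,Y)$. It is admissible if and only if
$Y>0$, and then $K=(\Det Y)^p$. At fixed $d$ the admissible $b$ form a convex
set containing $b=0$, so the set of admissible $P$ is connected. The spatial
block of $q$ is $KY^{-1}$. Since the frame was arbitrary, \emph{$q$ is positive
definite on every spacelike hyperplane}.

\subsection{Concavity in the magnetic components}

Under a variation $x=\delta w=-\beta\,\delta P$, Eq.~\eqref{qK} gives
\begin{equation}\label{var}
\delta q=-K^{-1}\left[qxq-p\tr(qx)\,q\right],\qquad
\delta^2K=-pK^{-1}W_q(x),
\end{equation}
where
\begin{equation}
W_m(x)\equiv\tr(mxmx)-p\,(\tr mx)^2 .
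\end{equation}
If $x^{\mu\nu}$ is tangent to a hyperplane $\Sigma$, then $W_q(x)=W_m(x)$ with
$m=q|_\Sigma$, a matrix of size $(n-1)N$.

Suppose that $m>0$ and $x\neq0$. The $N\times N$ diagonal blocks of $x$ vanish,
because $\delta P$ is antisymmetric. Hence $x$ is traceless and has eigenvalues
of both signs. Also, as a Hermitian form, $x$ vanishes on a subspace of
dimension $N$, so at most $(n-2)N$ of its eigenvalues have any one sign. By
Sylvester's law of inertia the same two statements hold for the eigenvalues
$y_i$ of $y=m^{1/2}xm^{1/2}$. Replacing $x$ by $-x$ if necessary, we may assume
$\Tr y\geq0$. The Cauchy-Schwarz inequality then gives
\begin{equation}
(\Tr y)^2\leq\Big(\sum_{y_i>0}y_i\Big)^2\leq(n-2)N\sum_{y_i>0}y_i^2
<(n-2)N\Tr y^2 .
\end{equation}
Dividing by $(n-2)N^2$,
\begin{equation}\label{key}
W_m(x)>0\qquad\text{for } m>0,\ x\neq0 .
\end{equation}
In particular, \emph{the Hessian of $K$ with respect to $P^{ij}$ is negative
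definite at every admissible point}.

\subsection{Convexity in the electric components}

If $1+b>0$ we can set $z=(1+b)^{-1/2}d$ and write
\begin{equation}\label{Kz}
K=[\Det(1+b)]^p\,e^{p\psi(z)},\qquad \psi(z)\equiv\tr\ln(1+z^\dagger z).
\end{equation}
Along a direction $\zeta$, with
$v=(1+zz^\dagger)^{-1/2}\zeta\,(1+z^\dagger z)^{-1/2}$, the second derivative of
$\psi$ is
\begin{equation}
\psi''=2\tr(v^\dagger v)-2\operatorname{Re}\tr(z^\dagger v\,z^\dagger v)
\geq2\big(1-\|z\|^2\big)\tr(v^\dagger v),
\end{equation}
where $\|\cdot\|$ is the operator norm. Now assume that the Hermitian matrix of
frame components $P^{\mu\nu}$ satisfies
\begin{equation}\label{bound}
\beta\|P\|<1 .
\end{equation}
Then $\delta^{\mu\nu}\mathbf 1-\beta P^{\mu\nu}>0$, and its Schur complement
gives $1+b>dd^\dagger$. So $P$ is admissible and $\|z\|<1$. Thus \emph{the
Hessian of $K$ with respect to $P^{0i}$ is positive definite wherever
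\eqref{bound} holds}.

\section{MTG behaviour of the dynamical equations}\label{sec:MTG}

The curvature appears in Eq.~\eqref{dA} through $q^{-1}$. The right-hand side
of Eq.~\eqref{qK}, however, contains only $h$ and $P$, and its three components
separate the dynamics. The component of type \eqref{X} just fixes $X$. We now
examine the other two.

\subsection{Gauge dynamics}

The Lie algebra component is the constitutive relation
\begin{equation}\label{const}
\beta F^a_{\mu\nu}=-K\tr\big[\tau_a(w^{-1})_{[\mu\nu]}\big],
\qquad\text{equivalently}\qquad
\delta K=-p\beta^2F^a_{\mu\nu}\,\delta P^{a\mu\nu}.
\end{equation}
Together with Eq.~\eqref{dA}, it determines the gauge field dynamics with no
reference to the Ricci tensor. For weak fields, $F=P+O(\beta P^2)$.

\subsection{Einstein equations}

The remaining component is $\GG_{\mu\nu}=K\tr(w^{-1})_{(\mu\nu)}$. Define
\begin{equation}\label{defs}
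\kappa^2\equiv\frac{\beta^2}\epsilon,\qquad
V(\phi)\equiv\frac{1-\lambda^{-2p}}{2p\beta^2},\qquad
\Theta_{\mu\nu}\equiv K\tr(w^{-1})_{(\mu\nu)}-h_{\mu\nu}.
\end{equation}
With $\GG$ from Eq.~\eqref{q}, this component becomes
\begin{equation}\label{Einstein}
R_{\mu\nu}(h)=\kappa^2\left[S_{\mu\nu}+2pV\,h_{\mu\nu}
+\beta^{-2}\Theta_{\mu\nu}\right].
\end{equation}
These are Einstein's equations for minimally coupled scalars with potential
$V$, and a gauge field with stress-energy tensor
\begin{equation}\label{T}
\beta^2T_{\mu\nu}=\Theta_{\mu\nu}-\tfrac12h_{\mu\nu}\Theta^\alpha{}_\alpha .
\end{equation}
Any invariant potential with $V<(n-2)/(2\beta^2)$ comes from some $\lambda$.

\subsection{Equivalent MTG Lagrangian}

Let $\mathfrak w$ now be an independent admissible density, whose part
$\mathfrak h$ is Lorentzian, and consider
\begin{equation}\label{master}
I_*=\frac1{\beta^2}\int d^nx\left[\tfrac12\tr(\mathfrak w\,q)
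-\tfrac{n-2}2(\Det\mathfrak w)^p-\lambda\sqrt{-g}\right].
\end{equation}
The equation for $\mathfrak w$ is $q=(\Det\mathfrak w)^p\,\mathfrak w^{-1}$,
with the unique solution $\mathfrak w=\sqrt{\Det q}\;q^{-1}$. Substituting it
returns the action \eqref{action}, on an open set of configurations that
contains all its solutions by Eq.~\eqref{dg}.

We can instead eliminate the other auxiliary fields, using the decomposition
\eqref{split}. The multiplier $X$ sets $\mathfrak x=0$, so that
$(\Det\mathfrak w)^p=\sqrt{-h}\,K$, and $X$ is itself fixed by the equation for
$\mathfrak x$. The equation for $g$ has the unique solution
$g=\lambda^{-2p}h$, for which
\begin{equation}
\tfrac12\mathfrak h^{\mu\nu}g_{\mu\nu}-\lambda\sqrt{-g}
=\tfrac{n-2}2\,\lambda^{-2p}\sqrt{-h}.
\end{equation}
The connection appears only in the Palatini term
$\mathfrak h^{\mu\nu}R_{\mu\nu}(\Gamma)$, so it is the Levi-Civita connection of
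$h$. What remains is
\begin{equation}\label{MTG}
\begin{aligned}
I_{MTG}&=\int d^nx\sqrt{-h}\left[\frac{R(h)}{2\kappa^2}
-\frac12h^{\mu\nu}S_{\mu\nu}-V(\phi)+L\right],\\
L&=-\frac12P^{a\mu\nu}F^a_{\mu\nu}-\frac{n-2}{2\beta^2}
\left(\left[\Det\big(\delta^\mu_\nu\mathbf 1-\beta P^\mu{}_\nu\big)\right]^{\frac1{n-2}}-1\right).
\end{aligned}
\end{equation}
Each eliminated field was determined uniquely and algebraically by its own
equations. Therefore, \emph{for every $n\geq3$ and every compact $G$, the
admissible solutions of the determinantal action \eqref{action} are in
one-to-one correspondence with the admissible solutions of the minimally coupled
action \eqref{MTG}}.

The gauge Lagrangian is in Pleba\'nski's first-order form \cite{Plebanski}. To
quadratic order it is $-\frac12P\cdot F+\frac14P\cdot P$, which is Yang-Mills
theory. For $n=3$ and $G=U(1)$ there are no higher terms, and the determinantal
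action describes Einstein-Maxwell theory exactly.

\section{Causal behaviour of the dynamical equations}\label{sec:causal}

The gauge field equations contain at most first derivatives of $h$ and $\phi$,
and Eq.~\eqref{Einstein} contains no derivatives of $P$. Gravitational and
scalar waves thus keep their usual principal parts, and only the gauge sector
needs to be examined.

\subsection{Characteristic surfaces}

A covector $k\neq0$ is characteristic for Eq.~\eqref{dA} and the Bianchi
identity if some $\delta P\neq0$ satisfies
\begin{equation}\label{char}
k_\mu\,\delta P^{\mu\nu}=0,\qquad k_{[\mu}\,\delta F_{\nu\rho]}=0 .
\end{equation}
The first condition says that $x=-\beta\,\delta P$ is tangent to
$\Sigma=\ker k$. The second says that $\delta F$ vanishes when restricted to
$\Sigma$, that is, $\tr(x'\delta q)=0$ for every Lie algebra valued bivector
$x'$ tangent to $\Sigma$. By Eq.~\eqref{var}, the solutions of \eqref{char} are
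then the kernel of the quadratic form $W_m$ on such bivectors, with
$m=q|_\Sigma$. If $\Sigma$ is spacelike, $m>0$ and Eq.~\eqref{key} shows that
the kernel is trivial. Hence \emph{no spacelike hypersurface is characteristic,
for any admissible field}. No wave front travels faster than light.

\subsection{Hyperbolicity}

Write $D_i^a=P^{a0i}$ and $E^a_i=F^a_{i0}$, and suppress colour indices. Then
$L=D_iE_i-\HH$, where
\begin{equation}\label{Ham}
\HH=\tfrac12P^{ij}F_{ij}+\frac{K-1}{2p\beta^2}.
\end{equation}
At fixed $D$, the function $K$ has negative definite Hessian on a convex set of
$P^{ij}$. So Eq.~\eqref{const} determines $P^{ij}$ uniquely and analytically in
terms of $(D_i,F_{ij})$. The Hamiltonian is therefore single valued, with
$\delta\HH=E_i\delta D_i+\frac12P^{ij}\delta F_{ij}$.

In inertial coordinates at a point, the principal part of the evolution
equations is
\begin{equation}\label{evol}
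\partial_tD_i=\partial_jP^{ij},\qquad
\partial_tF_{ij}=\partial_jE_i-\partial_iE_j .
\end{equation}
With $U=(D_i,F_{ij})$ this reads $\partial_tU=M^j\partial_j(\partial\HH/\partial
U)$, where the $M^j$ are constant symmetric matrices. Multiplication by the
Hessian of $\HH$ makes the system symmetric, and it is symmetric hyperbolic when
that Hessian is positive definite \cite{FL}. Using Eq.~\eqref{const}, the mixed
derivatives of $K$ cancel and
\begin{equation}\label{hess}
\delta^2\HH=\delta E_i\,\delta D_i+\tfrac12\delta P^{ij}\delta F_{ij}
=\frac1{2p\beta^2}\left[\delta^2K\big|_{\text{electric}}
-\delta^2K\big|_{\text{magnetic}}\right].
\end{equation}
The two terms are the Hessians of $K$ in $P^{0i}$ and in $P^{ij}$, whose signs
were found in Section \ref{sec:lessons}. Thus \emph{the gauge field equations
are symmetric hyperbolic wherever $\beta\|P\|<1$ in some orthonormal frame}.

\subsection{Energy condition}

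Any two non-parallel future null vectors are positive multiples of
$\ell_\pm=e_0\pm e_1$ in a suitable frame. Let $\Pi$ be the span of
$e_2,\dots,e_{n-1}$. Equation \eqref{T} gives
\begin{equation}
\beta^2\,T(\ell_+,\ell_-)=\sum_{j\geq2}\Theta_{jj}=\tr(q|_\Pi)-(n-2).
\end{equation}
The matrix $q|_\Pi=K\,Y^{-1}|_\Pi$ is positive. By Jacobi's formula for
complementary minors,
\begin{equation}
\Det(q|_\Pi)=K^{n-2}\,\frac{\Det Y_{11}}{\Det Y}
=\Det\big(1+d_1d_1^\dagger\big)\geq1 .
\end{equation}
The arithmetic-geometric mean inequality for its $(n-2)N$ eigenvalues then gives
$\tr(q|_\Pi)\geq n-2$, so $T(\ell_+,\ell_-)\geq0$. Continuity covers parallel
null vectors, and every future causal vector is a sum of future null ones.
Hence \emph{the gauge field satisfies the dominant energy condition for every
admissible $P$}.

\subsection{Role of the auxiliary field}

Suppose that $X$ is deleted, so that Park's determinant \cite{Park} is used as
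it stands. Take $n=4$, $G=U(N)$, $\lambda=1$ and no scalars. Equations
\eqref{dg}, \eqref{dG} and \eqref{dA} still hold, and they show that the gauge
field is governed by
\begin{equation}
\beta^2L_0=1+\operatorname*{stat}_{\GG}
\left[\sqrt{\Det(\GG\,\mathbf 1+\beta F)}-\tfrac12h^{\mu\nu}\GG_{\mu\nu}\right],
\end{equation}
written in an orthonormal frame. Fields along
$\tau=i\sqrt N\diag(1,0,\dots,0)$ form a consistent Abelian truncation. For a
magnetic field $B$ along $e_1$ we have $\GG=\diag(-\xi,\xi,\eta,\eta)$, and the
bracket equals $\xi\eta\,(1-N\beta^2B^2/\eta^2)^{1/2N}-\xi-\eta$. Stationarity in
$\xi$ fixes $\eta$ and yields
\begin{equation}
L_0=\frac{1-\eta}{\beta^2}=-\frac{B^2}2-\frac{2N-3}8\,\beta^2B^4+O(B^6).
\end{equation}
A wave that moves across $B$, with its magnetic field along $B$, has
\begin{equation}\label{speed}
v^2=\frac{B\,L_0''(B)}{L_0'(B)}=1+(2N-3)\,\beta^2B^2+O(B^4).
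\end{equation}
For every $N\geq2$, the theory without $X$ is thus superluminal on arbitrarily
weak backgrounds. Setting $N=1$ and $\beta^2\to-\beta^2$ shows the same for the
model of Ref.~\cite{ABFO}.

\section{The $SU(2)$ theory in four dimensions}\label{sec:SU2}

Now let $n=4$ and $G=SU(2)$, so that $X=0$ and $q$ is quaternionic. Written as a
complex matrix, a quaternionic Hermitian matrix has its eigenvalues in equal
pairs. Their product, with one factor per pair, is a polynomial called the Moore
determinant \cite{Aslaksen}, and $\Det=|\Mdet|$. In size three,
\begin{equation}
\Mdet m=m_{11}m_{22}m_{33}-m_{11}|m_{23}|^2-m_{22}|m_{31}|^2-m_{33}|m_{12}|^2
+2\operatorname{Re}(m_{12}m_{23}m_{31}).
\end{equation}
Since $\tau_a\tau_b=-\delta_{ab}+\varepsilon_{abc}\tau_c$, for real $3\times3$
matrices $\gamma=\gamma^T$ and $C$ this gives
\begin{equation}\label{moore}
\Mdet\big(\gamma_{ij}-\varepsilon_{ijk}C^a_k\tau_a\big)
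=\det\gamma-\Tr(C^T\gamma C)+2\det C .
\end{equation}

\subsection{Hamiltonian}

Let $F^a_{ij}=\varepsilon_{ijk}B^a_k$, and regard $D^a_i$ and $B^a_i$ as
$3\times3$ matrices with row index $i$. The fields $P^{ij}$ can be eliminated
from Eq.~\eqref{Ham} exactly (see Appendix \ref{app}), with the result
\begin{equation}\label{HSU2}
\HH=\frac1{\beta^2}\left[\sqrt{\det\big(1+\beta^2DD^T+\beta^2BB^T\big)}-1\right]
+\beta\operatorname{Re}\det(B+iD).
\end{equation}
For fields of a single colour the last term vanishes, and the determinant is
$1+\beta^2(\mathbf D^2+\mathbf B^2)+\beta^4|\mathbf D\times\mathbf B|^2$. This is
the standard BI Hamiltonian, in agreement with Ref.~\cite{ABF}.

With $Z=B+iD$, Eq.~\eqref{HSU2} depends only on $\operatorname{Re}ZZ^\dagger$
and $\operatorname{Re}\det Z$. It is therefore invariant under $Z\to Zu$ for
$u\in SU(3)$. At zero gauge coupling and without charges, Eq.~\eqref{evol} reads
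$\partial_tZ=2i\nabla\times\partial\HH/\partial\bar Z$, so this $SU(3)$ is an
electric-magnetic duality of the three vector fields.

\subsection{Propagation cones}

We return to the kernel of $W_m$, with $m=q|_\Sigma$. The unknown $x$ is now a
purely imaginary Hermitian $3\times3$ matrix, with nine real components. It lies
in the kernel if and only if $mxm-\frac12\tr(mx)\,m$ is real. By Jacobi's
formula, $m$ is singular exactly when
$w^{\mu\nu}k_\mu k_\nu=h^{\mu\nu}k_\mu k_\nu$ vanishes.

First let $k$ be null. Then $m\geq0$ by continuity. It has quaternionic rank
two, since $\Sigma$ contains a spacelike plane. So $y=m^{1/2}xm^{1/2}$ is in
effect a $2\times2$ matrix, and $W_m(x)=\tr y^2-\frac12(\tr y)^2$ is the squared
norm of its traceless part. That part has five real components. The kernel
therefore has dimension at least $9-5=4$.

Next let $k$ be non-null with $\hat\GG^{\mu\nu}k_\mu k_\nu=0$, where $\hat\GG$ is
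the cofactor matrix of $\GG$. Then $\GG|_\Sigma$ is singular and positive on a
plane, so it equals $\diag(1,1,0)$ in some basis. Let $s$ be a real symmetric
traceless matrix supported on the first two directions. Let $x$ be the
derivative of $(\Mdet m)\,m^{-1}$ along $s$,
\begin{equation}
x=\Mdet m\,\left[\tr(m^{-1}s)\,m^{-1}-m^{-1}s\,m^{-1}\right].
\end{equation}
The real part of $(\Mdet m)\,m^{-1}$ is the gradient of $\Mdet m$ with respect
to $\GG|_\Sigma$. By Eq.~\eqref{moore} it is $\cof(\GG|_\Sigma)$ plus a term
independent of $\GG$, and its derivative along $s$ vanishes. So $x$ is purely
imaginary. Moreover $mxm-\frac12\tr(mx)\,m=-(\Mdet m)\,s$ is real, and non-zero
for $s\neq0$. The kernel therefore has dimension at least two.

For a spatial wave vector $\mathbf k\neq0$, Eq.~\eqref{evol} acts on twelve
transverse components of $(\delta D,\delta B)$. The two cones supply four
frequencies. Where these are real, non-zero and distinct, the modes just found
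number $4+4+2+2=12$ and exhaust the spectrum. This happens on an open set, for
example near a single-colour electric field orthogonal to $\mathbf k$, where
$\GG=\diag(-K^{-1},K^{-1},K,K)$. The symbol is analytic on the connected set of
admissible $P$ and non-zero $\mathbf k$, and $\hat\GG^{00}>0$ there. Hence, on
every admissible background, the characteristic polynomial is proportional to
\begin{equation}\label{cones}
\big(h^{\mu\nu}k_\mu k_\nu\big)^4\,\big(\hat\GG^{\mu\nu}k_\mu k_\nu\big)^2 .
\end{equation}
\emph{Four of the six polarizations move exactly on the light cone, and the
other two move on the cone of the tensor $\GG$ inside the determinant.} For
single-colour fields the latter is the Boillat cone of BI theory \cite{GH}.

The range of hyperbolicity can now be sharpened. Being positive on spacelike
hyperplanes, $\GG$ is Lorentzian, degenerate or positive definite. If it is
Lorentzian, a vector with $\GG(u,u)<0$ is timelike, and we take $e_0$ along it.
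By Eq.~\eqref{blocks}, $\GG_{00}<0$ means $d^\dagger Y^{-1}d<1$, that is,
$1+b>0$. In Eq.~\eqref{Kz} the matrix $z^\dagger z$ is now a real number, so
$K\propto\sqrt{1+z^\dagger z}$ has positive definite Hessian for all $d$. By
Eq.~\eqref{hess}, \emph{the system is symmetric hyperbolic whenever $\GG$ is
Lorentzian}. If instead $\GG$ is positive definite, \eqref{cones} has complex
roots and hyperbolicity is lost. This does occur at strong fields: for $B=0$
and $D=\diag(D_1,D_2,0)$ it happens when $\beta^2|D_1D_2|>1$.

\section{Spherically symmetric solution}\label{sec:SSS}

Let $n\geq4$ and $G$ be arbitrary, with constant $\lambda$ and no scalars, and
put $\Lambda=\kappa^2V$. Choose a normalized generator $\tau$ with eigenvalues
$i\theta_j$, and take
\begin{equation}
h_{\mu\nu}dx^\mu dx^\nu=-f\,dt^2+\frac{dr^2}f+r^2d\Omega_{n-2}^2,\qquad
P^{tr}=\frac Q{r^{n-2}}\,\tau .
\end{equation}
This field is admissible for all $r>0$, and
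\begin{equation}
K(r)=\prod_{j=1}^N\left(1+\frac{\beta^2\theta_j^2Q^2}{r^{2(n-2)}}\right)^{p/N}.
\end{equation}
Equation \eqref{const} gives a radial electric field in a Cartan subalgebra
containing $\tau$. It derives from a potential $A_t(r)$ in that subalgebra, so
Eq.~\eqref{dA} holds. The angular part of Eq.~\eqref{Einstein} is
$r^{2-n}[r^{n-3}(1-f)]'=2p\Lambda+(K-1)/\epsilon$, and its solution is
\begin{equation}\label{f}
f=1-\frac\mu{r^{n-3}}-\frac{2\Lambda r^2}{(n-1)(n-2)}
+\frac1{\epsilon\,r^{n-3}}\int_r^\infty\big[K(s)-1\big]s^{n-2}\,ds ,
\end{equation}
where $\mu$ is the mass parameter. The remaining equation reduces to
$K+\frac r2K'=K\tr(1+d^\dagger d)^{-1}$, which holds identically. For $n=4$ and
$G=U(1)$ this is the Einstein-Born-Infeld solution \cite{GSP}.

Let $\nu\in(0,1]$ be the fraction of non-zero $\theta_j$. Near the origin
$K\propto r^{-2\nu}$. The energy density is $(K-1)/(2p\beta^2)$, and the
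electric field is $O(r^{n-2-2\nu})$. So \emph{the electric field is bounded and
the self-energy is finite for every group and every $n\geq4$}. The singularity
at finite radius found in Refs.~\cite{Vollick2,ABFO} is absent.

The curvature still diverges at $r=0$, since the angular eigenvalue of the Ricci
tensor grows like $K/\epsilon$. There is a general reason to expect this.
Section \ref{sec:causal} and Eq.~\eqref{Einstein} give
$R_{\mu\nu}\ell^\mu\ell^\nu\geq0$ for all null $\ell$. By Penrose's theorem
\cite{Penrose}, every globally hyperbolic solution with a non-compact Cauchy
surface and a closed trapped surface is then null geodesically incomplete with
respect to $h$.

\section{Summary and Conclusion}\label{sec:end}

A single Hermitian determinant can hold gravity, the gauge fields of any compact
group and charged scalars, in any dimension $n\geq3$. The action \eqref{action}
does not have the form of an MTG, but it is exactly equivalent to the minimally
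coupled action \eqref{MTG}. This extends the four-dimensional Abelian results of
Refs.~\cite{ABFO,ABF}. The inverse matrix takes the simple form \eqref{w}, and
this form excludes superluminal characteristics and implies the dominant energy
condition on the whole admissible branch. It also gives symmetric hyperbolicity
for $\beta\|P\|<1$. For $SU(2)$ in four dimensions no auxiliary field is needed,
and the Hamiltonian \eqref{HSU2} and the characteristic polynomial \eqref{cones}
are known exactly.

The results have limits. Hyperbolicity can be lost above the BI scale, as the
$SU(2)$ example shows. The gauge field of a point charge is regularized but the
geometry is not, and the energy condition indicates that the regular geometries
sought in Ref.~\cite{ABFO} will require a different class of actions. Fermions
inside the determinant, whose kinetic tensor depends on the frame and the
connection, are not covered.

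\appendix
\section{Derivation of the $SU(2)$ Hamiltonian}\label{app}

Set $\beta=1$ and $P^{aij}=\varepsilon_{ijk}H^a_k$. The quaternion product gives
\begin{equation}
Y_{ij}=\gamma_{ij}-\varepsilon_{ijk}C^a_k\tau_a,\qquad
\gamma=1+DD^T,\qquad C=H+\cof D .
\end{equation}
By Eqs.~\eqref{Ham} and \eqref{moore}, $\HH+1$ is the stationary value over $C$
of
\begin{equation}\label{A2}
\sqrt{\det\gamma-\Tr(C^T\gamma C)+2\det C}+\Tr(B^TC)-\Tr(B^T\cof D).
\end{equation}
Put $\rho=\sqrt{\det\gamma}$, $C=\rho\,\gamma^{-1/2}\tilde C$ and
$B=\gamma^{1/2}\tilde B$. The first two terms of \eqref{A2} become
$\rho\,[\tilde K+\Tr(\tilde B^T\tilde C)]$, where
$\tilde K^2=1-\Tr(\tilde C^T\tilde C)+2\det\tilde C$. Stationarity requires
$\tilde B=(\tilde C-\cof\tilde C)/\tilde K$.

Using space and colour rotations, take $\tilde C=\diag(c_1,c_2,c_3)$. Then
$Y>0$ is equivalent to $|c_i|<1$ together with $\tilde K^2>0$. Also
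$\tilde B=\diag(u_1,u_2,u_3)$, with $u_1=(c_1-c_2c_3)/\tilde K$ and cyclic
permutations. Direct expansion gives
\begin{align}
\tilde K^2(1+u_1^2)&=(1-c_2^2)(1-c_3^2)\quad\text{(and cyclic)},\\
\prod_i(1-c_i^2)+\tilde K^3u_1u_2u_3&=\tilde K^2(1-c_1c_2c_3).
\end{align}
Therefore
\begin{equation}
\tilde K+\sum_iu_ic_i=\frac{1-c_1c_2c_3}{\tilde K}
=\sqrt{\prod_i(1+u_i^2)}+u_1u_2u_3
=\sqrt{\det(1+\tilde B\tilde B^T)}+\det\tilde B .
\end{equation}
Multiplying by $\rho$ turns the last expression into
$\sqrt{\det(\gamma+BB^T)}+\det B$. Finally,
$\det B-\Tr(B^T\cof D)=\operatorname{Re}\det(B+iD)$. Restoring $\beta$ proves
Eq.~\eqref{HSU2} for every $(D,B)$ that comes from an admissible field.

\end{document}
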